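\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\DeclareMathOperator{\pow}{Pow}
\DeclareMathOperator{\epow}{EPow}
\DeclareMathOperator{\psl}{PSL}
\DeclareMathOperator{\psu}{PSU}
\DeclareMathOperator{\spl}{SL}
\DeclareMathOperator{\gl}{GL}
\DeclareMathOperator{\sz}{Sz}
\DeclareMathOperator{\alt}{Alt}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}

\begin{document}
\title{On groups with forbidden subgraphs in their power graph: a Jordan-type structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove a structure theorem for all finite groups whose power graph, or enhanced power graph, does not contain that of $C_6^n$. Such a group has a normal subgroup $N$, of index bounded in terms of $n$, such that $N'/O_p(N')$ is quasinilpotent for some prime $p$. Moreover, $N$ has at most one non-abelian composition factor, and this factor belongs to one of four families. The theorem applies whenever a fixed path, or all long cycles, are forbidden in the power graph, and it cannot be extended to any further forbidden graph.

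When long induced cycles are forbidden, only $\psl_2(q)$ and $\sz(q)$ remain, and we restrict the chief factors below them to an explicit list. If the exponents in mixed element orders are also bounded, we show that induced paths have bounded length and that the power graphs are well-quasi-ordered. This yields finite lists of forbidden subgraphs for a wide range of hereditary properties.
\end{abstract}

\section{Introduction}

Two elements of a finite group $G$ are adjacent in the \emph{power graph} $\pow(G)$ if one is a power of the other. They are adjacent in the \emph{enhanced power graph} $\epow(G)$ if they generate a cyclic group. A general problem raised in Cameron's survey~\cite[Section 8]{cam} is to describe the groups for which such a graph omits prescribed induced subgraphs.

So far this problem has been studied one small graph at a time, and mostly within special classes of groups. Claws and $4$-cycles were considered in~\cite{def}. The groups whose power graph is a cograph were determined among nilpotent groups in~\cite{mcm}, among simple groups in~\cite{cmm}, and among non-solvable groups in~\cite{bk1}. Brachter and Kaja~\cite{bk} classified the simple groups with chordal power graph. They also showed that induced paths in a chordal power graph have at most $19$ vertices, and they called for methods that handle whole families of forbidden graphs. For enhanced power graphs, Manna~\cite{manna} recently classified the simple groups in the chordal case, and Bubboloni, Fumagalli and Praeger~\cite{bfp} did so for a forbidden $4$-cycle.

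Here both the group and the size of the forbidden graph are arbitrary. Every group omits all graphs larger than itself, so a description can only hold up to a bounded error, as in Jordan's theorem on linear groups. Our main result is a description of this kind. Throughout, $C_6^n$ is the direct product of $n$ cyclic groups of order~$6$.

\begin{thm}\label{thm:main}
For every $n$ there is a constant $c$ with the following property. Let $G$ be a finite group. Assume that $\pow(C_6^n)$ is not an induced subgraph of $\pow(G)$, or that $\epow(C_6^n)$ is not an induced subgraph of $\epow(G)$. Then there are a prime $p$ and a normal subgroup $N$ of index at most $c$ such that:
\begin{enumerate}
\item for every prime $r\neq p$, the group $O_r(G)$ is cyclic or has order at most $c$;
\item $N'/O_p(N')$ is nilpotent, or is the central product of a nilpotent group and one quasisimple group. The simple quotient of the latter is $\psl_2(q)$ or $\sz(q)$, or it is $\psl_3(r)$ or $\psu_3(r)$ with $r$ prime.
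\end{enumerate}
In particular, if $G$ is solvable, then $N$ has Fitting height at most $3$.
\end{thm}

For large $n$, the graph $\pow(C_6^n)$ contains the $1$-subdivision of any given bipartite graph. Hence the theorem applies if we forbid any one path, any one star, or any one cycle of length $4m\geq 8$. It also applies to all groups whose enhanced power graph has no induced $4$-cycle or no induced $4$-vertex path.

The conclusion fails for $C_6^m$ when $m$ is large. So the graphs whose exclusion forces the conclusion are \emph{exactly} those covered by the theorem. The Fitting height $3$ is optimal too (Section~\ref{sec:examples}).

A \emph{hole} is an induced cycle on at least four vertices. For $k\geq3$, we call $G$ \emph{$k$-chordal} if $\pow(G)$ has no hole on more than $k$ vertices. The groups studied in~\cite{bk} are the $3$-chordal ones. A group with no induced $k$-vertex path in its power graph is $k$-chordal.

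\begin{thm}\label{thm:holes}
Let $G$ be $k$-chordal. Then the conclusion of Theorem~\ref{thm:main} holds with $c$ depending only on $k$. Moreover, $p$ and $N$ can be chosen so that the last term $L$ of the derived series of $N$ is trivial, or $L/O_p(L)$ is $\spl_2(q)$, $\psl_2(q)$ or $\sz(q)$ and one of the following holds:
\begin{enumerate}
\item $L$ is quasisimple;
\item $p=2$, $q$ is even, and every non-central chief factor of $L$ in $O_2(L)$ is the natural module;
\item $q=p$, and every non-central chief factor of $L$ in $O_p(L)$ is the $3$-dimensional adjoint module.
\end{enumerate}
\end{thm}

We then turn to the relation between paths and holes. The bound of~\cite{bk} has no unconditional analogue for $k\geq4$, because cyclic groups of order $r^es^e$ are $4$-chordal and have long induced paths. We show that large exponents are the only obstacle.

\begin{thm}\label{thm:paths}
For all $k$ and $e$ there is a constant $d$ with the following property. Let $G$ be $k$-chordal, with no element of order $r^es$ for distinct primes $r,s$. Then $\pow(G)$ arises from a graph with no path on $d$ vertices by substituting cographs for its vertices. Consequently these power graphs have induced paths of bounded length, have bounded clique-width, and are well-quasi-ordered by the induced subgraph relation.
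\end{thm}

Because of the hypothesis on exponents, this does not contain the bound of~\cite{bk}. It does extend their observation that finitely many forbidden graphs suffice. A \emph{co-chain graph} is a union of two cliques in which the neighborhoods of the vertices of one clique in the other are nested.

\begin{cor}\label{cor:basis}
Let $\mathcal P$ be a hereditary class of graphs that omits all sufficiently long cycles and at least one co-chain graph. Then there is a finite set $\mathcal F$ of graphs such that, for every finite group $G$, we have $\pow(G)\in\mathcal P$ if and only if $\pow(G)$ has no induced subgraph in $\mathcal F$.
\end{cor}

Three ideas come from~\cite{bk}: the passage to commuting elements of coprime orders, the construction of cycles from conjugates, and the observation that the outer vertices of a long path normalize the inner ones. Our notion of a sparse group is a large-scale analogue of the criterion for $4$-cycles in~\cite[Proposition 2.5]{bfp}. The main step is that sparseness forces coprime automorphisms to be almost trivial or almost fixed-point-free. This leads to linear groups with small fixed spaces, a subject studied for instance in~\cite{ls}. Theorems~\ref{thm:main} and~\ref{thm:holes} use the classification of finite simple groups, while Theorem~\ref{thm:paths} does not.

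\section{Preliminaries}

\subsection{Notation}
All groups and graphs are finite. Paths and cycles need not be induced unless we say so, and their length is their number of vertices. A quantity is \emph{bounded} if it is bounded in terms of the parameters currently fixed ($t$, $k$ or $e$). It is \emph{large} if it exceeds a suitable bounded constant. The \emph{rank} of a $p$-group is the largest rank of an elementary abelian subgroup. We write $F(G)$ and $F^*(G)$ for the Fitting and generalized Fitting subgroups.

\subsection{Coprime action and small rank}
We use the following standard facts without further comment (see~\cite{asch}).

If $P$ is a normal $p$-subgroup of $K$, then every $p'$-subgroup of $K/P$ is the image of a $p'$-subgroup $B$, and $C_K(B)$ maps onto $C_{K/P}(BP/P)$. The fixed points of a $p'$-group on a $p$-group cover its fixed points on every invariant section. A $p'$-automorphism of a $p$-group $P$ is trivial if it is trivial on $P/\Phi(P)$ or, for odd $p$, on $\Omega_1(P)$. If $K/K_0$ is nilpotent, then a minimal supplement to $K_0$ in $K$ is nilpotent.

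The number of generators of an $r$-group is bounded in terms of its rank. If $r\geq5$ and $Q$ is an $r$-group of rank $2$, then $\Omega_1(Q)$ is $C_r^2$ or is extraspecial of order $r^3$ and exponent $r$~\cite[Proposition 4.8]{bg}. By Dickson's theorem, a subgroup of $\gl_2(r)$ not containing $\spl_2(r)$ has a subgroup of index at most $60$ whose derived subgroup is an $r$-group.

\subsection{Finite simple groups}
We call the quasisimple groups $\spl_2(q)$, $\psl_2(q)$ and $\sz(q)$ \emph{basic}. The next two facts follow from the classification and the standard subgroup structure of groups of Lie type~\cite{gls,wilson}.

\begin{fact}\label{fact:cfsg}
Given $m$, every quasisimple group of sufficiently large order either has a section $\alt(m)$, or is of Lie type over a field of size at least $m$ with center of order prime to the characteristic. In the second case it contains a basic subgroup over a field at least as large. It contains two commuting such subgroups unless its type is $A_1$, ${}^2B_2$, $A_2$, ${}^2A_2$ or ${}^2G_2$. For these five types, the outer automorphism group has a cyclic subgroup of index at most $6$.
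\end{fact}

\begin{fact}\label{fact:rank2}
Let $L$ be quasisimple of type $A_2$, ${}^2A_2$ or ${}^2G_2$ over a large field $\F_q$ of characteristic $r$. Let $S$ be a Sylow $r$-subgroup, so $|S|=q^3$. Then $S$ is normalized by a cyclic $r'$-subgroup $Y$ of prime power order such that $C_S(Y)$ is a Sylow $r$-subgroup of a subgroup $\spl_2(q)$ or $\psl_2(q)$ of $C_L(Y)$. In types $A_2$ and ${}^2A_2$ with $r\geq5$, the group $S$ has exponent $r$ and an abelian subgroup of order $q^2$, and $N_L(S)$ does not centralize $Z(S)$.
\end{fact}

For ${}^2G_2$, the group $Y$ has order $2$. In the other two types it is generated by the image of $\mathrm{diag}(a,a^{-2},a)$, where $a^3\neq1$ and the order of $a$ is a prime power dividing $q-1$ or $q+1$, respectively.

\begin{lem}\label{lem:modules}
Let $L$ be basic over $\F_q$, and let $M$ be a non-trivial irreducible $\F_pL$-module. For $y\in L$, put $\phi(y)=\dim C_M(y)/\dim M$.
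\begin{enumerate}
\item Let $q$ be odd and $p\nmid q$. If a non-central $p'$-element $y$ acts with order $s\in\{2,3\}$, then $\phi(y)=1/s+O(q^{-1/2})$. Also $\dim M\geq(q-1)/2$.
\item Let $q$ be even and $p=2$. Let $y$ have order $3$, or order $5$ if $L=\sz(q)$. Then $\phi(y)=0$ if $M$ is natural, and $1/6\leq\phi(y)\leq1/2$ otherwise.
\item Let $q$ be odd and $p\mid q$, and let $Z(L)$ act trivially. If $y$ acts as an involution, then $1/3\leq\phi(y)\leq2/3$. If $\dim M\leq3$, then $q=p$ and $M$ is the adjoint module.
\end{enumerate}
\end{lem}
\begin{proof}
In Part 1, every non-trivial irreducible Brauer character has degree at least $(q-1)/2$ and values $O(\sqrt q)$ outside the center. This is read off from the character table and decomposition matrices of $\spl_2(q)$~\cite{bon}.

For Parts 2 and 3 we use Steinberg's tensor product theorem. In Part 2, an absolutely irreducible module is a tensor product of $m\geq1$ twists of the natural module. On each factor, the element $y$ of order $s$ has every primitive $s$-th root of unity as an eigenvalue exactly once. Hence $\phi(y)=\bigl(1+(-1)^m(s-1)^{1-m}\bigr)/s$.

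In Part 3, an absolutely irreducible constituent is a tensor product of twisted symmetric powers of the natural module. It has dimension at least $3$, and its Brauer character takes the value $0$ or $\pm1$ on $y$. Dimension $3$ occurs only for the twisted symmetric squares, whose field of definition is $\F_q$.
\end{proof}

\subsection{Paths in graphs}
We need the following results.
\begin{itemize}
\item In a $2$-connected graph, the length of a longest path is bounded in terms of the length of a longest cycle~\cite{dirac}.
\item A graph with a sufficiently long path has a long induced path or a large complete bipartite subgraph~\cite{grs}.
\item For fixed $d$, the graphs with no path on $d$ vertices are well-quasi-ordered by induced subgraphs, even with vertex labels from a well-quasi-order~\cite{ding}.
\item Cographs are well-quasi-ordered by induced subgraphs~\cite{dam}.
\end{itemize}

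An \emph{elimination forest} of a graph is a rooted forest on its vertices in which every edge of the graph joins a vertex to one of its ancestors. A class of graphs has paths of bounded length if and only if it has elimination forests of bounded height.

\begin{lem}\label{lem:hitting}
Let $\Gamma$ be a connected graph whose longest paths have $b$ vertices. Then some set of at most $b^{b+1}$ vertices meets every longest path and is invariant under $\mathrm{Aut}(\Gamma)$.
\end{lem}
\begin{proof}
Any two longest paths meet, so some set of at most $b$ vertices meets them all. Each inclusion-minimal such set can be built in at most $b$ steps by choosing a vertex from the first longest path not yet met. Thus there are at most $b^b$ of these sets, and we take their union.
\end{proof}

\section{Induced subgraphs of power graphs}

\begin{dfn}
A \emph{primary subgroup} is a non-trivial cyclic subgroup of prime power order. Two primary subgroups are \emph{linked} if they commute and have coprime orders. For a set $\A$ of primary subgroups, $\Delta[\A]$ is the graph on $\A$ whose edges are the linked pairs. An \emph{antichain} is a set of subgroups none of which contains another.

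For $t\geq3$, the group $G$ is \emph{$t$-sparse} if there are no primes $r\neq s$, antichain $\mathcal X$ of $t$ cyclic $r$-subgroups and antichain $\mathcal Y$ of $t$ cyclic $s$-subgroups such that every member of $\mathcal X$ is linked to every member of $\mathcal Y$.
\end{dfn}

\begin{lem}\label{lem:sparse}
Under either hypothesis of Theorem~\ref{thm:main}, the group $G$ is $3^n$-sparse.
\end{lem}
\begin{proof}
Otherwise take $\mathcal X$ and $\mathcal Y$ as in the definition, with $s$ odd. Map the subgroups of order $2$ of $C_6^n$ injectively into $\mathcal X$, and those of order $3$ into $\mathcal Y$. Extend this to all cyclic subgroups by taking products. The resulting map preserves and reflects both inclusion and the property that two subgroups generate a cyclic group. Each image has at least as many generators as the original subgroup. So both graphs of $C_6^n$ embed as induced subgraphs.
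\end{proof}

\begin{lem}\label{lem:cycles}
Let $G$ be $k$-chordal.
\begin{enumerate}
\item If $\A$ is an antichain of primary subgroups, then every cycle in $\Delta[\A]$ has length at most $k/2$.
\item $G$ is $k$-sparse, and every element order has fewer than $k$ prime divisors.
\item If $X$ and $Y$ are linked, then $X$ is linked to fewer than $k$ conjugates of $Y$, or $Y$ is linked to fewer than $k$ conjugates of $X$.
\end{enumerate}
\end{lem}
\begin{proof}
If $(X_1,\dots,X_m)$ is a cycle in $\Delta[\A]$, then generators of
\[
X_1,\ X_1X_2,\ X_2,\ X_2X_3,\ \dots,\ X_m,\ X_mX_1
\]
form a hole of length $2m$. This proves Part 1. In particular, $\Delta[\A]$ contains neither $K_{k,k}$ nor $K_k$, which gives Part 2. If Part 3 fails, then the conjugates of $X$ and $Y$ form an antichain whose graph has minimum degree at least $k$. Such a graph has a cycle longer than $k$.
\end{proof}

For the rest of this section, $G$ is $t$-sparse.

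\subsection{Nilpotent sections}
Call a $p$-group \emph{wide} if it has an antichain of $t$ cyclic subgroups.

\begin{lem}\label{lem:wide}
A $p$-group that is not wide is cyclic, or it has bounded order and $p<t$. Every nilpotent section of $G$ has at most one wide Sylow subgroup.
\end{lem}
\begin{proof}
Let $P$ be neither wide nor cyclic. It has at least $p+1$ and fewer than $t$ maximal cyclic subgroups. They cover $P$, so one of them, say $C$, has index less than $t$.

Suppose that some subgroup $\langle w\rangle$ of order $p$ is not contained in $C$. It has fewer than $t$ conjugates, so $\langle z\rangle=C_C(w)$ has index less than $t$ in $C$. If $|z|=p^a$, then the groups $\langle z^{p^i}w\rangle$ with $0\leq i<a$ form an antichain. Hence $a<t$, and $|P|$ is bounded. If there is no such $w$, then $P$ is generalized quaternion. It then has at least $|P|/4$ cyclic subgroups of order $4$, so again $|P|$ is bounded.

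A nilpotent section is the image of a nilpotent subgroup, and a $p$-group with a wide quotient is wide. The second assertion therefore follows from sparseness.
\end{proof}

\subsection{Fixed points}
The next lemma is the main source of our restrictions.

\begin{lem}\label{lem:action}
Let $R\leq G$ be a $p$-subgroup normalized by a primary $p'$-subgroup $Y$. Put $A=C_R(Y)$, and assume $|R:A|\geq t$. Then $A$ has a subgroup $A_0$ of bounded index that is centralized by $t$ conjugates of $Y$. If $p\geq t$, we may take $A_0=A$. The group $A_0$ is not wide.
\end{lem}
\begin{proof}
If $p\geq t$, choose $A<R_1\leq R$ with $|R_1:A|=p$, so that $A$ is normal in $R_1$. If $p<t$, choose $R_1$ with $t\leq|R_1:A|<t^2$. Let $A_0$ be the core of $A$ in $R_1$. Since $N_R(Y)=A$, the group $Y$ has $|R_1:A|$ conjugates under $R_1$. They form an antichain and all centralize $A_0$. By sparseness, $A_0$ is not wide.
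\end{proof}

Let $M$ be an elementary abelian section of $O_p(G)$, and let $H\leq\gl(M)$ be the group induced by a subgroup of $G$ that normalizes this section. Lemmas~\ref{lem:wide} and~\ref{lem:action} give the following property.
\begin{itemize}
\item[(F)] Let $y\in H$ be a $p'$-element of prime power order with $|[M,y]|\geq t$. If $p<t$, then $|C_M(y)|$ is bounded. If $p\geq t$, then $\dim C_M(y)\leq1$.
\end{itemize}
For $p\geq t$, the condition $|[M,y]|\geq t$ holds whenever $y\neq1$.

\begin{lem}\label{lem:linear}
Let $Q\leq H$ be an $r$-group with $r\neq p$. Then $Q$ has bounded rank. Suppose that $r$ is large and $Q$ is not cyclic, and put $\Omega=\Omega_1(Q)$. Then:
\begin{enumerate}
\item $Q$ has rank $2$;
\item if $\Omega$ is extraspecial, then $N_H(\Omega)$ centralizes $Z(\Omega)$;
\item the group induced by $N_H(\Omega)$ on $\Omega/\Phi(\Omega)$ does not contain $\spl_2(r)$.
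\end{enumerate}
\end{lem}
\begin{proof}
Let $E\leq Q$ be elementary abelian of rank $m$. Among the characters of $E$ occurring in $M\otimes\overline{\F}_p$, choose a basis of the dual group. For any $j<m$, some $y\in E$ lies in the kernel of exactly $j$ members of this basis. Then $\dim C_M(y)\geq j$ and $\dim[M,y]\geq m-j$. Taking $j=\lfloor m/2\rfloor$ in (F) bounds $m$.

Now let $r$ be large and $m\geq2$. Some $1\neq y\in E$ centralizes a non-trivial irreducible $E$-submodule of $M$. Both $|C_M(y)|$ and $|[M,y]|$ then exceed $r$, so (F) gives $p\geq t$. In particular, $p$ is odd and the fixed spaces in (F) have dimension at most $1$. If $m\geq3$, taking $j=2$ gives a contradiction. This proves Part 1.

Suppose that $\Omega\cong C_r^2$ and Part 3 fails. Then all non-trivial characters of $\Omega$ occur in $M\otimes\overline{\F}_p$. Every element of $\Omega$ has a fixed space of dimension at least $r-1$, contrary to~(F).

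Suppose that $\Omega$ is extraspecial. A non-central element fixes a line in each faithful irreducible constituent of $M\otimes\overline{\F}_p$. So there is exactly one such constituent $W$, counted with multiplicity. It is invariant under $N_H(\Omega)$, and $Z(\Omega)$ acts on it by scalars. This proves Part 2.

The normalizer of $\Omega$ in $\gl(W)$ is the product of the scalars and $\Omega\rtimes\spl_2(r)$, acting in the Weil representation. If Part 3 fails, then the derived subgroup of the image of $N_H(\Omega)$ is the perfect group $\Omega\rtimes\spl_2(r)$. The involution of $\spl_2(r)$ has eigenspaces of dimensions $(r\pm1)/2$ on $W$. A $2$-element of $N_H(\Omega)$ inducing it violates (F).
\end{proof}

\section{The structure of sparse groups}\label{sec:structure}

Let $G$ be $t$-sparse. By Lemma~\ref{lem:wide}, we can choose a prime $p$ such that $O_r(G)$ is not wide for any $r\neq p$. Put
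\[
P=O_p(G),\qquad \overline G=G/P,\qquad V=P/\Phi(P).
\]
We treat the Fitting subgroup and the components of $\overline G$ in turn.

\subsection{The Fitting subgroup}
\begin{lem}\label{lem:fitting}
The group $G$ has a normal subgroup of bounded index whose derived subgroup centralizes every chief factor of $\overline G$ inside $F(\overline G)$.
\end{lem}
\begin{proof}
If $O_r(\overline G)$ is cyclic, then $G'$ centralizes it. By Lemma~\ref{lem:wide}, only boundedly many other primes $r$ occur. Since we may take cores and intersections, it suffices to find a suitable subgroup of bounded index for each of them. Note that $r\neq p$.

The kernel of the action of $O_r(\overline G)$ on $V$ is the image of $O_r(G)$. It is cyclic or of bounded order, so $G$ induces an abelian group or a group of bounded order on it. It remains to treat the chief factors in the image $Q$ of $O_r(\overline G)$ in $\gl(V)$. We may assume that $Q$ is not cyclic.

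A normal subgroup of $G$ that induces an $r$-group on $Q$ centralizes these chief factors. If $r$ is bounded, then $|Q/\Phi(Q)|$ is bounded by Lemma~\ref{lem:linear}, and we take $C_G(Q/\Phi(Q))$. If $r$ is large, put $\Omega=\Omega_1(Q)$. By Lemma~\ref{lem:linear} and Dickson's theorem, $G$ has a normal subgroup of bounded index whose derived subgroup induces an $r$-group on $\Omega/\Phi(\Omega)$. That derived subgroup also induces an $r$-group on $Q$.
\end{proof}

\subsection{Components}
Commuting subgroups of $\overline G$ need not lift to commuting subgroups of $G$, so some care is needed. Suppose that a quasisimple subgroup $\overline L\leq\overline G$ acts trivially on $V$. Then the $p'$-elements of its preimage centralize $P$. Hence the last term $L$ of the derived series of that preimage is quasisimple, and the preimage of $C_{\overline G}(\overline L)$ centralizes $L$. We call $L$ the \emph{quasisimple lift} of $\overline L$.

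\begin{lem}\label{lem:two}
The group $\overline G$ does not contain two commuting large basic subgroups.
\end{lem}
\begin{proof}
Suppose that $\overline L_1$ and $\overline L_2$ are such subgroups.

We first observe that no subgroup $B\leq G$ can contain an antichain of $t$ cyclic $2$-subgroups while the image of $C_G(B)$ contains $\overline L_2$. Indeed, take a primary subgroup of odd order in $C_G(B)$ whose image is a non-central subgroup of $\overline L_2$. It has at least $t$ conjugates in $C_G(B)$, because $\overline L_2$ has no proper subgroup of small index. This contradicts sparseness.

Let $p$ be odd. Then $\overline L_1$ has a $p'$-subgroup with $t$ cyclic $2$-subgroups of equal order. In even characteristic, take a Sylow $2$-subgroup. In odd characteristic, take the normalizer of a maximal torus of order prime to $p$, which exists since $p$ does not divide both $q-1$ and $q+1$. Lifting this subgroup to a $p'$-subgroup $B$ contradicts the observation.

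Let $p=2$. If $\overline L_1$ acts trivially on $V$, then its quasisimple lift contradicts the observation. By symmetry, each $\overline L_i$ has a non-trivial composition factor in $V$. Lemma~\ref{lem:modules}(1) and (F), applied to an element of order $3$, show that both groups have even characteristic.

Let $Y$ be a lift of a subgroup of $\overline L_1$ of order $3$ or $5$, as in Lemma~\ref{lem:modules}(2). Then $|[V,Y]|\geq t$. Moreover, $Y$ normalizes the preimage $R$ of a Sylow $2$-subgroup of $\overline L_2$, and $C_R(Y)$ maps onto $R/P$, which has large rank. This contradicts Lemmas~\ref{lem:wide} and~\ref{lem:action}.
\end{proof}

\begin{lem}\label{lem:components}
The group $\overline G$ has at most one large component, and the product of its other components has bounded order. A large component is basic, or is of type $A_2$ or ${}^2A_2$ over a prime field.
\end{lem}
\begin{proof}
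By Lemma~\ref{lem:wide}, there is no section $C_2^m\times C_3^m$ or $C_2^m\times C_5^m$ with $m$ large. Hence there is no large alternating section. The order of every non-abelian simple group is divisible by $6$ or $10$, so the number of components is bounded as well. Fact~\ref{fact:cfsg} and Lemma~\ref{lem:two} now show that there is at most one large component $\overline L$, and that it has one of the five types listed there.

Assume that the type is $A_2$, ${}^2A_2$ or ${}^2G_2$, over $\F_q$ of characteristic $r$. Suppose that $r\neq p$ and that $\overline L$ acts non-trivially on $V$. Then a Sylow $r$-subgroup $S$ of $\overline L$ acts faithfully on $V$. It has an elementary abelian subgroup of order $q$, so Lemma~\ref{lem:linear} shows that $r$ is large. In particular, the type is not ${}^2G_2$. By Fact~\ref{fact:rank2} and Lemma~\ref{lem:linear}(1), we have $q=r$, and $S$ is extraspecial of exponent $r$. Now Fact~\ref{fact:rank2} contradicts Lemma~\ref{lem:linear}(2).

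So $r=p$, or $\overline L$ acts trivially on $V$. Let $K$ be the preimage of $\overline L$ if $r=p$, and its quasisimple lift otherwise. Then $K/O_r(K)$ is quasisimple of the given type. Fact~\ref{fact:rank2} provides a Sylow $r$-subgroup $R$ of $K$ and a primary $r'$-subgroup $Y\leq N_K(R)$ such that
\begin{equation}\label{eq:index}
|R:C_R(Y)|\geq q^2
\end{equation}
and $C_R(Y)$ maps onto an elementary abelian group of order $q$. Since $q$ is large, Lemmas~\ref{lem:wide} and~\ref{lem:action} force $r\geq t$ and $C_R(Y)$ to be cyclic. Hence $q=r$, which also excludes ${}^2G_2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:sparse}, we may take $t=3^n$. Part 1 holds by Lemma~\ref{lem:wide} and the choice of $p$.

Let $\overline L$ be the large component of $\overline G$, or the trivial group if there is none. Lemmas~\ref{lem:fitting} and~\ref{lem:components} and Fact~\ref{fact:cfsg} give a normal subgroup $N$ of bounded index with the following properties. It centralizes the other components, and $N'$ induces inner automorphisms on $\overline L$ and centralizes every chief factor in $F(\overline G)$.

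Let $J$ be the subgroup of $\overline G$ that centralizes all components and all these chief factors. It stabilizes a normal series of $F^*(\overline G)$, and $C_{\overline G}(F^*(\overline G))\leq F(\overline G)$. Hence $J$ is nilpotent, and so $J=F(\overline G)$. It follows that $N'P/P$ is a normal subgroup of the central product $F(\overline G)\overline L$. Since $O_p(N')=N'\cap P$, this proves Part 2.
\end{proof}

\subsection{Groups without long holes}
Now let $G$ be $k$-chordal. By Lemma~\ref{lem:cycles}, the preceding arguments apply with $t=k$.

\begin{lem}\label{lem:degree}
Let $K\leq G$, let $R$ be a Sylow $r$-subgroup of $K$, and let $Y\leq N_K(R)$ be a primary $r'$-subgroup. Suppose that the image of $Y$ in $K/O_r(K)$ centralizes a subgroup $\spl_2(q)$ or $\psl_2(q)$, where $q$ is a large power of $r$. Suppose also that the image of $C_R(Y)$ is a Sylow $r$-subgroup of that subgroup. Then $|R:C_R(Y)|<k$.
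\end{lem}
\begin{proof}
Otherwise take $A_0$ as in Lemma~\ref{lem:action}. Its image in $K/O_r(K)$ is non-trivial, because $q$ is large. Choose a cyclic subgroup $X\leq A_0$ with non-trivial image. It is linked to $k$ conjugates of $Y$. It also has at least $q+1$ conjugates under $C_K(Y)$, all linked to $Y$. This contradicts Lemma~\ref{lem:cycles}(3).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:holes}]
Lemma~\ref{lem:degree} and~\eqref{eq:index} exclude large components of types $A_2$ and ${}^2A_2$. Choose $N$ as above, and assume $L\neq1$. Then $\overline L=LP/P$ is the large basic component, and $O_p(L)=L\cap P$. If every chief factor of $L$ in $O_p(L)$ is central, then the perfect group $L$ is quasisimple. Otherwise let $M$ be any non-central such factor. It is an irreducible $\overline L$-module, and $|M|$ is large.

Suppose that $q$ is even. Then $\overline L$ has large $2$-rank, so $p=2$ by Lemma~\ref{lem:linear}. By Lemma~\ref{lem:modules}(2) and (F), the module $M$ is natural.

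Suppose that $q$ is odd. Lemma~\ref{lem:modules}(1) with $s=3$ and (F) exclude $p=2$. Assume first that $Z(\overline L)$ acts trivially on $M$. The same argument with $s=2$ gives $p\mid q$. Lemma~\ref{lem:modules}(3) and (F) then give $p\geq k$ and $\dim M\leq3$. Thus $q=p$, and $M$ is the adjoint module.

It remains to exclude the case in which the central involution of $\overline L=\spl_2(q)$ inverts $M$. Lift it to an involution $z\in L$, so that $C_L(z)$ maps onto $\overline L$. If $p\mid q$, we contradict Lemma~\ref{lem:degree} with $K=L$ and $Y=\langle z\rangle$, because $|R:C_R(z)|\geq|M|$.

So $p\nmid q$. By the previous case, $z$ inverts every non-central chief factor in $O_p(L)$. Take $M=P_1/P_0$ to be the lowest such factor in a chief series. Then $P_0\leq Z(L)$, since $L$ is perfect. Choose a $3$-element $x\in C_L(z)$ whose image in $\overline L$ has order $3$. The group $C_M(x)=P_2/P_0$ is large. This follows from Lemma~\ref{lem:modules}(1) if $p\neq3$, and from $(x-1)^3=0$ on $M$ if $p=3$.

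The map $v\mapsto[v,x]$ induces a $z$-equivariant homomorphism $P_2/P_0\to P_0$. As $p$ is odd and $z$ inverts the source and centralizes the target, this homomorphism is trivial. Thus $\langle x\rangle$ is linked to all conjugates of $\langle z\rangle$ under $P_2$, and there are at least $|P_2/P_0|$ of them. Also $\langle x\rangle$ has at least $k$ conjugates in $C_L(z)$. This contradicts Lemma~\ref{lem:cycles}(3).
\end{proof}

\subsection{Examples}\label{sec:examples}
Let $r$ be a large prime, and let $s\equiv1\pmod r$ be prime. Let $M$ be a faithful irreducible $\F_r$-module for the Frobenius group $C_s\rtimes C_r$. Every element of $M\rtimes(C_s\rtimes C_r)$ has prime power order, so its power graph is chordal. The group has Fitting height $3$ and no proper subgroup of index less than $r$. Hence the height in Theorem~\ref{thm:main} cannot be lowered.

By Brun's sieve, there are infinitely many primes $r$ for which $r^2-1$ has an absolutely bounded number of prime factors, counted with multiplicity~\cite{hr}. The group $\psl_2(r)$ is partitioned by cyclic subgroups of orders $r$ and $(r\pm1)/2$. A hole lies in one part, and its vertices generate distinct subgroups. So for some absolute constant $k$, infinitely many non-abelian simple groups are $k$-chordal.

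\section{From long paths to long cycles}

Without long holes, the graphs $\Delta[\A]$ have only short paths inside each block. A long path must therefore pass through many cut vertices. We first rule this out when $\A$ is invariant under conjugation.

Let $D$ be a set of primary subgroups that is closed under taking non-trivial subgroups. For a primary subgroup $W\notin D$, let $W^\flat$ be its smallest non-trivial subgroup outside $D$. The groups $W^\flat$ form an antichain, and $W^\flat$ is linked to everything that is linked to $W$.

\begin{lem}\label{lem:key}
Let $U$ be $k$-chordal, and let $D$ be a set as above that is invariant under $U$. Let $\A$ consist of the groups $W^\flat$ for all primary $W\leq U$ with $W\notin D$. Then the length of a path in $\Delta[\A]$ is bounded in terms of $k$ and $|D|$.
\end{lem}
\begin{proof}
Fix a connected component of $\Delta[\A]$. By Lemma~\ref{lem:cycles}(1) and~\cite{dirac}, it suffices to bound the radius of its block-cut tree. All leaves of this tree are blocks, so its center is a single node, which we take as the root. Each vertex determines a node: itself if it is a cut vertex, and its block otherwise. A vertex $X$ is \emph{below} a cut vertex $Z\neq X$ if $Z$ lies between the node of $X$ and the root. In that case
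\begin{equation}\label{eq:below}
X\leq N_U(X)\leq N_U(Z),
\end{equation}
because $N_U(X)$ fixes both the node of $X$ and the root.

If the radius is large, there is a long sequence $Z_1,\dots,Z_m$ of cut vertices, each below its predecessor and at distance at least $5$ from it.

\paragraph{Reduction to one prime.} Suppose that $a<b<c$ and that $|Z_b|$ is coprime to both $|Z_a|$ and $|Z_c|$. By~\eqref{eq:below}, $Z_c$ normalizes $Z_b$. They are not linked, so $Z_b=[Z_b,Z_c]$. Both groups normalize $Z_a$, whose automorphism group is abelian. Hence $Z_b$ centralizes $Z_a$ and is linked to it, a contradiction. So the prime changes at most once along the sequence, and we may assume that all $Z_i$ are $r$-groups.

Suppose that an $r'$-subgroup $W\in D$ normalizes $Z_i=\langle z\rangle$ without centralizing it. Then $\langle W,W^z\rangle=Z_iW$, so the pair $(W,W^z)\in D^2$ determines $Z_i$. After discarding at most $|D|^2$ terms, we may assume that this never happens.

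Let $\chi_i\colon N_U(Z_i)\to\F_r^*$ describe the action on $Z_i/\Phi(Z_i)$. An $r'$-element of $N_U(Z_i)$ centralizes $Z_i$ exactly when it lies in $\ker\chi_i$. We have arranged the following.
\begin{itemize}
\item[$(*)$] If $W\leq N_U(Z_i)$ is a primary $r'$-subgroup with $\chi_i(W)\neq1$, then $W\notin D$.
\end{itemize}

For $2\leq j<m$, let $(Z_j,Y_j,X_j,Y_j',\dots)$ be a shortest path from $Z_j$ to $Z_{j+1}$. Its vertices other than $Z_j$ lie below $Z_j$. Every $r'$-vertex below $Z_2$ has non-trivial image under $\chi_1$. The image of $\chi_1$ is cyclic, so its order has fewer than $k$ prime divisors by Lemma~\ref{lem:cycles}(2). Hence there are $2\leq j<l<m$ such that $Y_j$ and $Y_l$ are $s$-groups for the same prime $s$. Put $K=N_U(Z_j)$, and note that $\chi_j(Y_j)=1\neq\chi_1(Y_j)$.

\paragraph{Claim.} Let $Q\leq K$ be an $s$-group containing a $K$-conjugate of $Y_j$ and a member $Y'$ of $\A$ with $\chi_j(Y')\neq1$. Then some $w\in Q$ satisfies $\chi_1(w)=1\neq\chi_j(w)$.

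Otherwise $\chi_j=\theta\circ\chi_1$ on $Q$, for a homomorphism $\theta$ defined on the cyclic $s$-group $\chi_1(Q)$. The conjugate of $Y_j$ shows that $\theta$ is not injective. Since $\chi_1(Y')\neq1$, we can choose $W\leq Y'$ with $|\chi_1(W)|=s$. Then $\chi_j(W)=1$, so $W$ is a proper subgroup of $Y'$ and lies in $D$. This contradicts $(*)$ and proves the claim.

\paragraph{Case 1: $\chi_1(K)$ is an $s$-group.} Every vertex below $Z_j$ is then an $r$-group or an $s$-group. So $X_j$ is an $r$-group and $Y_j'$ is an $s$-group. As $Y'_j$ is not linked to $Z_j$, we have $\chi_j(Y'_j)\neq1$. Apply the claim to a Sylow $s$-subgroup of $C_U(X_j)\leq K$ containing $Y'_j$. By $(*)$, the vertex $\langle w\rangle^\flat$ exists. It is linked to both $X_j$ and $Z_1$, although their distance is at least $5$. This is a contradiction.

\paragraph{Case 2: a prime $s'\neq s$ divides $|\chi_1(K)|$.} Apply the claim to a Sylow $s$-subgroup of $K$ containing $Y_l$. Choose a nilpotent subgroup $B\leq K$ that maps onto the abelian group $(\chi_1,\chi_j)(K)$. Then $B$ contains $s$-elements $y,w$ and an element $u$ of order a power of the prime $s'$ with
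\[
\chi_j(y)=1\neq\chi_1(y),\qquad \chi_1(w)=1\neq\chi_j(w),\qquad \chi_1(u)\neq1.
\]
By $(*)$, the sequence $(Z_j,\langle y\rangle^\flat,\langle u\rangle^\flat,\langle w\rangle^\flat,Z_1)$ is a walk with four edges. This again contradicts the choice of the $Z_i$.
\end{proof}

We now remove the invariance assumption. This is where the bound on exponents enters.

\begin{lem}\label{lem:antichain}
Let $G$ be as in Theorem~\ref{thm:paths}. For every antichain $\A$ of primary subgroups, the length of a path in $\Delta[\A]$ is bounded in terms of $k$ and $e$.
\end{lem}
\begin{proof}
Let $\wp=(X_1,\dots,X_\ell)$ be such a path, and let $W$ be a primary subgroup of both $X_a$ and $X_b$. Then, between $X_a$ and $X_b$, any $k$ consecutive vertices include one that contains $W$. Otherwise $W$ and the vertices in a long gap would form a cycle on an antichain, contrary to Lemma~\ref{lem:cycles}(1).

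Define an \emph{$(i,d)$-configuration} to consist of such a group, such a path $\wp$, and a set $D$ of at most $d$ primary subgroups, subject to two conditions:
\begin{itemize}
\item $D$ is closed under non-trivial subgroups, is invariant under the group $\langle\wp\rangle$ generated by the vertices of $\wp$, and contains no vertex of $\wp$;
\item there are $i$ distinct members of $D$, each of which is contained in one of any $k$ consecutive vertices of $\wp$.
\end{itemize}
Passing to a subpath preserves these conditions. A linked subgroup has fewer than $e$ non-trivial subgroups, so $i\leq ke$ whenever $\wp$ has at least $k$ vertices. If the lemma fails, there are arbitrarily long $(0,0)$-configurations. It thus suffices to turn arbitrarily long $(i,d)$-configurations into arbitrarily long $(i+1,d')$-configurations for some $d'$.

Given a configuration, let $\Theta$ be the graph of links on the $\langle\wp\rangle$-conjugates of the groups $X_j^\flat$. It is connected, because the $X_j^\flat$ form a walk and each $X_j$ fixes $X_j^\flat$. By Lemma~\ref{lem:key}, the length $b(\wp)$ of a longest path in $\Theta$ is bounded in terms of $k$ and $d$. Choose $b$ minimal such that there are arbitrarily long $(i,d)$-configurations with $b(\wp)\leq b$. For such a configuration, take a set $S$ of vertices of $\Theta$ as in Lemma~\ref{lem:hitting}.

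A subpath $\wp'$ with no $X_j^\flat$ in $S$ satisfies $b(\wp')<b$. By the choice of $b$, its length is bounded independently of $\ell$. Hence some $W\in S$ equals $X_j^\flat$ for a number of indices that tends to infinity with $\ell$. Restrict $\wp$ to the stretch between the first and last of these indices. Delete the at most $|S|$ vertices that lie in $S$, and keep a longest remaining subpath. By the first paragraph, this subpath and $D\cup S$ form an $(i+1,d+b^{b+1})$-configuration, with $W$ as the new member. Its length tends to infinity with $\ell$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Let $\Sigma$ be the graph whose vertices are the primary subgroups that are linked to at least one subgroup. Two vertices are adjacent if they are linked or one contains the other. A vertex of order $r^h$ has \emph{height} $h$, and $h<e$.

The graph $\Sigma$ has no large complete bipartite subgraph. Otherwise we could find one with sides $\mathcal X$ and $\mathcal Y$, each of size $2k$ and of constant height, where the height of $\mathcal X$ is at most that of $\mathcal Y$. Keep $k$ members of $\mathcal Y$. Each contains at most one member of $\mathcal X$, so we can keep $k$ members of $\mathcal X$ contained in none of them. This gives a $K_{k,k}$ of links on an antichain, contrary to Lemma~\ref{lem:cycles}(1).

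If $X<X'$ are vertices of $\Sigma$, then every neighbor of $X'$ other than $X$ is adjacent to $X$. Thus the inner vertices of an induced path in $\Sigma$ form an antichain. By Lemma~\ref{lem:antichain} and~\cite{grs}, all paths in $\Sigma$ have bounded length. Fix an elimination forest of $\Sigma$ of bounded height $h$.

Let $\Lambda$ be the graph of the inclusion relation on the cyclic subgroups whose non-trivial Sylow subgroups are all vertices of $\Sigma$. The primary subgroups of such a group $C\neq1$ form a clique in $\Sigma$, so they lie on one branch of the forest. Assign $C$ to its deepest Sylow subgroup. Each node receives at most $2^h$ groups, and comparable groups are assigned to nodes on a common branch. Hence $\Lambda$ has an elimination forest of bounded height, with the trivial subgroup added as a root.

The remaining cyclic subgroups are the primary subgroups with no links. Partition them according to their smallest primary subgroup with no links. Each class is a rooted tree under inclusion. Outside the class, its members are comparable exactly with the proper subgroups of the root, and these form a clique in $\Lambda$. Add to $\Lambda$ one vertex for each class, adjacent to this clique. This increases the height of the elimination forest by at most one.

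We obtain $\pow(G)$ by substituting a clique of generators for each vertex of $\Lambda$, and the graph on all generators of the members of a class for each new vertex. All substituted graphs are cographs, which proves the first assertion.

An induced path on at least four vertices either lies in one substituted graph or meets each of them at most once. So induced paths have bounded length. Clique-width is bounded on cographs and on graphs without long paths, and such a bound is preserved by substitution. Finally, regard the substituted cographs as labels. The well-quasi-ordering then follows from~\cite{dam,ding}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:basis}]
Let $\mathcal P$ omit the cycles longer than $k$ and the co-chain graph $\Gamma$. For suitable $e$, the graph $\Gamma$ is an induced subgraph of $\pow(C_{r^es})$ for all primes $r\neq s$, as one sees from the elements of orders $r^i$ and $r^is$. By Theorem~\ref{thm:paths}, there is an $\ell$ such that no power graph in $\mathcal P$ has an induced path on $\ell$ vertices.

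Let $\mathcal F_0$ consist of this path, the graph $\Gamma$, and the cycles of lengths $k+1,\dots,\ell$. A power graph with no induced subgraph in $\mathcal F_0$ comes from a group satisfying the hypotheses of Theorem~\ref{thm:paths}. So these power graphs are well-quasi-ordered. Those of them outside $\mathcal P$ have finitely many minimal members up to isomorphism, and adding these to $\mathcal F_0$ gives $\mathcal F$.
\end{proof}

Some restriction on exponents is necessary in Theorem~\ref{thm:paths}. The subgroups of $C_{r^es^e}$ form a product of two chains, so its power graph is a permutation graph and has no hole longer than $4$. Yet the elements of orders $s^e,rs^e,rs^{e-1},r^2s^{e-1},\dots,r^e$ induce a path of length $2e+1$. We do not know whether excluding the orders $r^es^e$ alone suffices to bound induced paths in $k$-chordal groups.

\end{document}
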